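\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A Short Proof of the Classification of\\
Tail Invariant Measures of the Dyck Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We give short elementary proofs of two theorems of Meyerovitch. On the
one sided Dyck shift, every topologically $\sigma$-finite tail
invariant measure is a multiple of a single probability, which has
maximal entropy. On the two sided Dyck shift, the ergodic double-tail
invariant probabilities are the two measures of maximal entropy and one
further shift invariant measure of smaller entropy. The main step is
common to both theorems: reversing a finite block and applying the
Borel--Cantelli lemma shows that the height function is almost surely
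unbounded below. No enumeration of Dyck words is needed.
\end{abstract}

\section{Introduction}

The one sided tail relation of a mixing shift of finite type has a
single invariant probability \cite{BM}, and so does that of a
$\beta$-shift \cite{ANS}. For the double-tail relation of a shift of
finite type, see \cite{PS}. The Dyck shift is a natural example to
consider next, because Krieger \cite{K} showed that it has two ergodic
measures of maximal entropy.

Write $x\sim x'$ if the sequences $x,x'$ differ in finitely many
coordinates. This is the \emph{tail relation} on a one sided subshift
and the \emph{double-tail relation} on a two sided one. A
\emph{holonomy} is an injective Borel map $g$, defined on a Borel set,
with $g(x)\sim x$ for all $x$. A measure is \emph{invariant} if all
holonomies preserve it, and \emph{ergodic} if every Borel union of
$\sim$-classes is null or conull. Invariance under the shift will
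always be mentioned explicitly. A measure is \emph{topologically
$\sigma$-finite} if countably many open sets of finite measure cover
the space up to a null set.

Meyerovitch \cite{M08} (see also \cite{M04}) classified the invariant
topologically $\sigma$-finite measures of the one sided Dyck shift and
the invariant probabilities of the two sided one. We reprove both
results in full, in sections \ref{one} and \ref{two}. The only other
proof we know is the original one, which the later paper \cite{M13}
quotes. A related uniqueness theorem, for the trace on an AF algebra
attached to the Dyck shift, is due to Matsumoto \cite{Ma}.

The main difficulty is to rule out sequences whose height is bounded
below. In \cite{M08} this takes three arguments: a renewal inequality
with the Catalan generating function when the height has a finite lower
limit, an averaging argument when it tends to $+\infty$, and a transfer
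from the one sided to the two sided shift. Lemma \ref{mirror} replaces
all three by one map. For the third two sided measure, \cite{M08}
derives a formula for all cylinders, and proves uniqueness using Catalan
asymptotics and minimal balanced extensions. Here that measure is
treated as a Bernoulli measure in Krieger's coding, and uniqueness
follows by reflecting one excursion. The classification uses only the
Borel--Cantelli lemma, the law of large numbers and the recurrence of
simple random walk.

Several ingredients are not new. The coding maps are Krieger's. From
\cite{M08} we take their use as isomorphisms of tail relations, the
idea of turning unmatched opening brackets into closing ones, and the
periodicity argument in proposition \ref{exist}. The Bernoulli measure
$P_0$ below also appears there, in a remark on entropy. Reversal and
reflection of paths are classical devices for random walks
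\cite[Chapter III]{F}.

\section{The Dyck System}

Fix $m\ge2$ and let
$\Sigma=\{\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m\}$. We call $j$
the \emph{type} of $\alpha_j$ and of $\beta_j$. The \emph{heights} of a
finite or infinite sequence $x$ are given by $H_0(x)=0$ and
\[
H_{i+1}(x)-H_i(x)=
\begin{cases}
+1 & \text{if $x_i$ is an $\alpha$,}\\
-1 & \text{if $x_i$ is a $\beta$.}
\end{cases}
\]
This difference is the \emph{step} at $i$. Positions $s<t$ are
\emph{partners} if
\[
H_s=H_{t+1}<H_i\qquad\text{for all } s<i\le t.
\]
This is the usual matching of an opening bracket $x_s$ with a closing
bracket $x_t$, and it depends only on the steps in $[s,t]$. A sequence
is \emph{admissible} if partners always have the same type. For a
finite word, this says that the word is nonzero in the monoid with
relations $\alpha_j\beta_j=1$ and $\alpha_i\beta_j=0$ for $i\ne j$. The
two sided and one sided \emph{Dyck shifts} are the sets
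$X\subset\Sigma^{\mathbb Z}$ and $Y\subset\Sigma^{\mathbb N}$ of
admissible sequences, where $\mathbb N=\{0,1,\dots\}$.

Call a finite or left infinite word \emph{closed} if it is admissible
and ends at its lowest height. The \emph{mirror image} $u^*$ of a word
$u$ is obtained by reading $u$ backwards and interchanging $\alpha_j$
with $\beta_j$ for every $j$. We need two facts.
\begin{itemize}
\item[(A)] A closed word followed by an admissible sequence is
admissible. Indeed, partners $s<n\le t$ on opposite sides of the
junction $n$ would give $H_s<H_n$. In particular, a concatenation of
closed words is closed.
\item[(B)] If $u$ is admissible and never goes below its initial
height, then $u^*$ is closed. Indeed, mirroring takes partners to
partners, and $H_i(u^*)=H_{n-i}(u)-H_n(u)$, where $n=|u|$.
\end{itemize}
On $X$ we set $(x^*)_i=(x_{-1-i})^*$, so that $H_i(x^*)=H_{-i}(x)$.
This involution preserves $\sim$ and conjugates the shift to its
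inverse.

\subsection{Block Replacements}\label{blocks}

A \emph{block replacement} overwrites a given word $w$, in a given
finite window, by a given word $w'$ of the same length. The domain of
any holonomy splits into countably many Borel sets on each of which it
is a block replacement. So it suffices to test invariance on such maps.

On a full shift, a block replacement preserves a Bernoulli measure
whenever $w$ and $w'$ have the same probability. Hence the uniform
Bernoulli measure is invariant. It is the only invariant probability,
since invariance forces all cylinders on a given window to have equal
mass.

\subsection{Krieger's Coding and the Maximal Measures}\label{coding}

Consider the full shifts
\[
\Omega=\{\alpha_1,\dots,\alpha_m,\beta\}^{\mathbb Z},\qquad
\Theta=\{\alpha,\beta_1,\dots,\beta_m\}^{\mathbb N},
\]
with heights and partners defined as before. In any of our spaces, the
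subscripts $L$ and $R$ denote the subsets defined by
\[
L:\ \inf_{i<0}H_i=-\infty,\qquad\qquad R:\ \inf_{i>0}H_i=-\infty .
\]
Both conditions are unaffected by the shift and by finite changes.
Under $L$ every $\beta$ has a partner, and under $R$ every $\alpha$ has
one.

Let $g_+:X\to\Omega$ erase the types of the $\beta$'s, and let
$g_-:Y\to\Theta$ erase the types of the $\alpha$'s. They restrict to
Borel bijections
\[
g_+:X_L\to\Omega_L,\qquad g_-:Y_R\to\Theta_R
\]
which commute with the shift. The inverses give each untyped letter the
type of its partner.

Let $P_+$ and $P_-$ be the uniform Bernoulli measures on $\Omega$ and
$\Theta$. Their mean steps are $\frac{m-1}{m+1}>0$ and
$-\frac{m-1}{m+1}<0$, so the law of large numbers gives
\begin{equation}\label{lln}
P_+(\Omega_L\setminus\Omega_R)=1,\qquad P_-(\Theta_R)=1 .
\end{equation}
Let $\mu_+$ be the image of $P_+$ under $g_+^{-1}$, let $\mu_-$ be the
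mirror image of $\mu_+$, and let $\mu_Y$ be the image of $P_-$ under
$g_-^{-1}$. By construction these are shift invariant with entropy
$\log(m+1)$, and $\mu_Y$ is the projection of $\mu_-$ to $Y$.

Krieger \cite{K} proved that the topological entropy of the Dyck shift
is $\log(m+1)$, and that $\mu_+,\mu_-$ are its only shift ergodic
measures of maximal entropy. We use this theorem only to call these
measures maximal.

\section{Invariant Measures of the One Sided Dyck Shift}\label{one}

\begin{theorem}[Meyerovitch]\label{thm1}
The maximal measure $\mu_Y$ is tail invariant, and every topologically
$\sigma$-finite tail invariant measure on $Y$ is a constant multiple of
it. In particular, the tail relation of $Y$ is uniquely ergodic.
\end{theorem}

We deduce this from two lemmas. The second also covers the two sided
shift.

\begin{lemma}\label{finite}
A topologically $\sigma$-finite invariant measure $\mu$ on $Y$ is
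finite.
\end{lemma}

\begin{proof}
If $\mu\neq0$, some nonempty open set has finite measure, so
$\mu([v])<\infty$ for some admissible initial word $v$. Appending the
$\beta$'s that match its unmatched $\alpha$'s, we may assume that $v$
is closed. By (A), for every admissible $u$ with $|u|=|v|$, the map
$uy\mapsto vy$ is a holonomy from $[u]$ into $[v]$. Hence
$\mu(Y)\le(2m)^{|v|}\mu([v])<\infty$.
\end{proof}

\begin{lemma}\label{mirror}
If $\mu$ is a finite invariant measure on $Y$ or on $X$, then
$\inf_iH_i=-\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Let $M_a$ be the set of points whose height attains its minimum at time
$a$. It suffices to show that $\mu(M_a)=0$ for each $a$. For $n>a$ put
\begin{align*}
A_n&=\{x\in M_a:\ H_i(x)\ge H_n(x)\text{ for all }i\ge n\},\\
D_n&=\{x:\ \text{the height of $x$ first attains its minimum at time }n\}.
\end{align*}
The sets $D_n$ are disjoint. Every $x\in M_a$ lies in infinitely many
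$A_n$, since its height attains a minimum on every half-line
$[N,\infty)$.

Write $x\in A_n$ as $x=v\,u\,\ell\,z$, where $v$ is the part before
$a$, $u=x_{[a,n-1)}$, $\ell=x_{n-1}$ and $z=x_{[n,\infty)}$. Define
\[
\Phi(v\,u\,\ell\,z)=v\,u^*\beta_1\,z .
\]
Since $x\in M_a$, the word $v$ is closed, and so is $u^*$ by (B). By
(A), the words $vu^*$ and $vu^*\beta_1$ are closed and $\Phi(x)$ is
admissible. The height of $\Phi(x)$ at time $n$ is strictly lower than
at all earlier times, and $z$ never takes it lower. Thus
$\Phi(A_n)\subset D_n$.

For each of the $2m$ values of $\ell$, the map $\Phi$ is injective on
$A_n\cap\{x_{n-1}=\ell\}$, and so is a holonomy there. Therefore
\[
\sum_{n>a}\mu(A_n)\le 2m\sum_{n>a}\mu(D_n)<\infty .
\]
By the Borel--Cantelli lemma, $\mu(M_a)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
By the two lemmas, every topologically $\sigma$-finite invariant
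measure is finite and carried by $Y_R$. The partner of an $\alpha$ lies
to its right, so for $y\in Y_R$ the sequences $y_{[n,\infty)}$ and
$(g_-y)_{[n,\infty)}$ determine each other. Hence $g_-:Y_R\to\Theta_R$
is an isomorphism of tail relations, and it matches the invariant
probabilities carried by these two sets. By section \ref{blocks} and
(\ref{lln}), $\Theta_R$ carries exactly one, namely $P_-$.
\end{proof}

\section{Invariant Probabilities of the Two Sided Dyck Shift}\label{two}

Put
\[
X_+=X_L\setminus X_R,\qquad X_-=X_R\setminus X_L,\qquad X_0=X_L\cap X_R .
\]
Each of these sets is shift invariant and a union of $\sim$-classes.
Let $P_0$ be the Bernoulli measure on $\Omega$ that gives weight
$\frac12$ to $\beta$ and $\frac1{2m}$ to each $\alpha_j$. Its heights
form a simple random walk, so $P_0(\Omega_L\cap\Omega_R)=1$ by
recurrence. Let $\mu_0$ be the image of $P_0$ under $g_+^{-1}$. It is
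carried by $X_0$.

\begin{theorem}[Meyerovitch]\label{thm2}
The ergodic double-tail invariant probabilities on $X$ are exactly
$\mu_+$, $\mu_-$ and $\mu_0$, and every double-tail invariant
probability is a convex combination of them. The measure $\mu_0$ is
shift invariant, with entropy $\log2+\frac12\log m<\log(m+1)$.
\end{theorem}

We show that each of $X_+,X_-,X_0$ carries exactly one invariant
probability.

\subsection{The Two Maximal Measures}

Clearly $x\sim x'$ implies $g_+x\sim g_+x'$. The next lemma says when
the converse holds. For $x\in X_L$ and $k\ge1$, let $s_k$ be the last
negative time at which the height is $-k$. The letter at $s_k$ is an
$\alpha$, and we denote its type by $\tau_k(x)$.

\begin{lemma}\label{lift}
Let $x,x'\in X_L$, suppose that $g_+x$ and $g_+x'$ agree outside
$[0,n)$, and put $c=H_n(x)-H_n(x')$.
\begin{itemize}
\item[(a)] If $x\in X_+$, then $x\sim x'$.
\item[(b)] If $x\in X_0$, then $x\sim x'$ if and only if
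$\tau_k(x)=\tau_{k+c}(x)$ for all large $k$. In particular, $x\sim x'$
when $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The partner of a $\beta$ lies to its left. So $x$ and $x'$ agree at all
negative positions, and they can differ at $t\ge n$ only if $x_t$ is a
$\beta$ whose partner lies before $n$. This means that $H_{t+1}<H_i$
for all $n\le i\le t$.

If $x\in X_+$, there are finitely many such $t$, which proves (a). If
$x\in X_0$, then apart from finitely many exceptions these $t$ are
indexed by the large integers $k$, through $H_{t+1}(x)=-k$. Then
$H_{t+1}(x')=-k-c$. For large $k$, the partner of $t$ is therefore
$s_k$ in $x$ and $s_{k+c}$ in $x'$. So $x_t$ has type $\tau_k(x)$ and
$x'_t$ has type $\tau_{k+c}(x)$, which proves (b).
\end{proof}

By shifting, the lemma applies to any finite window. The condition
$c=0$ says that $x$ and $x'$ have equally many $\alpha$'s in the
window.

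\begin{proposition}\label{pm}
The measure $\mu_+$ is the unique invariant probability carried by
$X_+$, and $\mu_-$ is the unique one carried by $X_-$.
\end{proposition}

\begin{proof}
By lemma \ref{lift}(a), $g_+:X_+\to\Omega_L\setminus\Omega_R$ is an
isomorphism of double-tail relations. By section \ref{blocks} and
(\ref{lln}), $\Omega_L\setminus\Omega_R$ carries exactly one invariant
probability, namely $P_+$. The mirror map exchanges $X_+$ and $X_-$.
\end{proof}

\subsection{The Third Measure}

\begin{proposition}\label{exist}
The measure $\mu_0$ is invariant.
\end{proposition}

\begin{proof}
Let $g$ be a holonomy that replaces $w$ by $w'$ on a Borel set
$A\subset X_0$. We must show that $\mu_0(A)=\mu_0(gA)$. Since $\mu_0$
is shift invariant, we may take the window to be $[0,n)$.

Suppose $w$ and $w'$ have the same number $k$ of $\alpha$'s. Then $g_+$
turns $g$ into a block replacement between two words of equal
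$P_0$-probability $2^{-n}m^{-k}$, and we are done.

Otherwise $c\ne0$ in lemma \ref{lift}(b), so the sequence $(\tau_k)$ is
eventually periodic at every point of $A$. The same holds on $gA$,
because $g$ does not change negative coordinates. Under $\mu_0$, given
all the heights, the types of the $\alpha$'s are independent and
uniform. Hence so are the $\tau_k$. As $m\ge2$, they are eventually
periodic with probability zero, and $\mu_0(A)=\mu_0(gA)=0$.
\end{proof}

\subsection{Completeness of the List}

\begin{proposition}\label{unique}
Every invariant probability carried by $X_0$ equals $\mu_0$.
\end{proposition}

\begin{proof}
Let $Q$ be the image of such a probability under $g_+$. It is carried
by $\Omega_L\cap\Omega_R$. By the case $c=0$ of lemma \ref{lift}(b), it
is preserved by every block replacement that keeps the number of
$\alpha$'s. Consequently:
\begin{itemize}
\item[(i)] given the steps in a window, all choices of types for its
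$\alpha$'s are equally likely;
\item[(ii)] the law $\lambda$ of the sequence of steps, a probability
on $\{+,-\}^{\mathbb Z}$, is preserved by every block replacement that
keeps the sum of the steps.
\end{itemize}
By (i), $Q=P_0$ will follow once we know that $\lambda$ is fair coin
tossing.

Fix a window $[a,b]$ and a word $e$ of length $b-a$ in the signs $\pm$.
All cylinders below are on this window. By condition $R$, almost every
sequence in $[e+]$ returns to the height $H_b$ at some first time
$t>b$. Change the sign of every step in $[b,t)$. The result lies in
$[e-]$ and has the same first return time, so this map is injective.
The changed steps sum to zero, so by (ii) the map preserves $\lambda$.
Thus
\[
\lambda([e+])\le\lambda([e-]).
\]
Likewise, by condition $L$, almost every sequence in $[-e]$ has a last
time $s<a$ with $H_s=H_{a+1}$. Changing the signs of the steps in
$[s,a]$ gives
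\[
\lambda([-e])\le\lambda([+e]).
\]
By (ii), $\lambda([-e])=\lambda([e-])$ and
$\lambda([+e])=\lambda([e+])$. Hence $\lambda([e+])=\lambda([e-])$. By
induction on the length, every cylinder of length $n$ has mass
$2^{-n}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
By lemma \ref{mirror}, an invariant probability is carried by
$X_L\cup X_R$, which is the disjoint union of $X_+$, $X_-$ and $X_0$.
Its restrictions to these sets are invariant. So by propositions
\ref{pm} and \ref{unique} it is a convex combination of $\mu_+$,
$\mu_-$ and $\mu_0$. These three measures are invariant by propositions
\ref{pm} and \ref{exist}. Each is ergodic, being the only invariant
probability on its set, and a proper combination of them is not.

Finally, $g_+$ is an isomorphism between the shift on $(X,\mu_0)$ and
the Bernoulli shift $(\Omega,P_0)$. The entropy of the latter is
$\log(2\sqrt m)$, and $2\sqrt m<m+1$ for $m\ge2$.
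\end{proof}

\begin{thebibliography}{9}

\bibitem{ANS}
J. Aaronson, H. Nakada and O. Sarig, Exchangeable measures for
subshifts, arXiv:math/0406578.

\bibitem{BM}
R. Bowen and B. Marcus, Unique ergodicity for horocycle foliations,
Israel J. Math. 26 (1977), 43--67.

\bibitem{F}
W. Feller, An Introduction to Probability Theory and Its Applications,
Vol. I, 3rd edition, Wiley, 1968.

\bibitem{K}
W. Krieger, On the uniqueness of the equilibrium state, Math. Systems
Theory 8 (1974), 97--104.

\bibitem{Ma}
K. Matsumoto, On the simple $C^*$-algebras arising from Dyck systems,
J. Operator Theory 58 (2007), 205--226.

\bibitem{M04}
T. Meyerovitch, Double-tail invariant measures of the Dyck shift,
arXiv:math/0408201.

\bibitem{M08}
T. Meyerovitch, Tail invariant measures of the Dyck shift, Israel J.
Math. 163 (2008), 61--83; arXiv:math/0406045.

\bibitem{M13}
T. Meyerovitch, Gibbs and equilibrium measures for some families of
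subshifts, Ergodic Theory Dynam. Systems 33 (2013), 934--953.

\bibitem{PS}
K. Petersen and K. Schmidt, Symmetric Gibbs measures, Trans. Amer.
Math. Soc. 349 (1997), 2775--2811.

\end{thebibliography}
\end{document}
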